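# On the necessary and sufficient conditions for the integrability of a generalized variable-coefficient Kadomtsev–Petviashvili equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a generalized variable-coefficient Kadomtsev–Petviashvili (vc-KP) equation whose eight coefficients are analytic functions of $x,y,t$, with nonvanishing dispersion, nonlinearity and diffraction. We prove that a single conservation law of order at least four forces it to be the KP equation written in other variables. The same holds for a single symmetry. Densities and symmetries may contain nested inverse $x$-derivatives and arbitrary variable coefficients, and the number four is optimal. Conversely, the equations so selected have a Lax pair and conservation laws of every order. When the coefficients depend only on $y$ and $t$, the criterion becomes a short list of explicit identities. These show that the integrability constraints of Tian and Zhang are neither necessary nor sufficient.

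## 1. Introduction

Lax pairs, Bäcklund transformations and infinite sequences of conservation laws are the usual evidence that a nonlinear evolution equation is integrable. When the coefficients are variable, these structures are normally found from an ansatz that succeeds under certain constraints. Such a calculation cannot decide whether they are really absent when the constraints fail. The question is harder in two space dimensions than in one, because the higher conservation laws are nonlocal even for the KP equation.

We answer it for the conservation laws and symmetries of the generalized vc-KP equation
$$[u_t+h_1u_{3x}+h_2uu_x]_x+h_3u_{2x}+h_4u_{xy}+h_5u_{2y}+h_6u_x+h_7u_y+h_8u=0. \tag{1.1}$$
The $h_i(x,y,t)$ are real-analytic on an open box, and $h_1h_2h_5$ has no zeros there. The class contains the following models.

- The KP equation [2], which we normalize as
$$\Delta[U]\equiv U_{XT}-\tfrac14U_{4X}-3(UU_X)_X-\tfrac34\sigma U_{2Y}=0,\qquad \sigma=\pm1. \tag{1.2}$$
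- The cylindrical KP equation [3],
$$(u_t+u_{3x}+6uu_x)_x+\tfrac{1}{2t}u_x+\tfrac{3\sigma}{t^2}u_{2y}=0. \tag{1.3}$$
- The non-isospectral KP equation (cf. [4]),
$$[u_t+y(u_{3x}+6uu_x)]_x+2xu_{xy}+3yu_{2y}+6u_y=0. \tag{1.4}$$
- The equation of Tian and Zhang [1], in which $h_i=h_i(y,t)$ and $h_8=0$. Equations of this type describe waves in straits of varying depth and width [5].

Using Bell polynomials (see also [6]), Tian and Zhang concluded that their equation is completely integrable when
$$h_2=c_0h_1e^{\int h_6dt},\quad \partial_yh_4=h_6+\partial_t\ln (h_1/h_2),\quad h_5=3\alpha^2h_1,\quad \partial_yh_1=\partial_yh_2=h_7=0, \tag{1.5}$$
with constants $c_0,\alpha$.

For related classes, equivalence to KP has been characterized through the Painlevé test by Clarkson [7] and by Brugarino and Greco [8]. Güngör and Winternitz [9] characterized it through a Virasoro algebra of point symmetries. These criteria do not exclude higher conservation laws for the remaining equations, and classifications such as [10, 11] concern local laws of low order. Zakharov and Schulman [12, 13] analysed additional integrals by means of resonances, for translation-invariant Hamiltonian systems. We use their description of the KP resonances, together with the symbolic method [14, 15] and the idea of admitting nested nonlocalities [16].

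The purpose of this paper is to prove the following theorem. Conservation laws and symmetries are taken in the nonlocal class of Appendix A, which contains all expressions built from $u$ by products, smooth coefficients, $D_x$, $D_y$ and $D_x^{-1}$. In counting the order, $D_y$ has twice the weight of $D_x$. The symmetries $u_x,u_y,u_t$ of KP have orders $1,2,3$, and so do its two momenta and its energy.

**Theorem 1.1.** *The following statements about Eq. (1.1) are equivalent.*

*(a) On some open set it has a conservation law of order at least 4.*

*(b) On some open set it has a symmetry of order at least 4.*

*(c) The coefficients $h_1,h_2,h_5$ do not depend on $x$, and the functions (2.3) satisfy $c_1=c_2=c_3=c_4=\Delta[w]=0$.*

*(d) An analytic change of variables $X=\chi(y,t)x+\varphi(y,t)$, $Y=Y(y,t)$, $T=t$, $u=g(y,t)(U-w(X,Y,T))$ takes it to the KP equation.*

*(e) Near every point it has conservation laws and symmetries of every order $n\ge1$.*

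*The number 4 cannot be replaced by 3.*

The main new statement is that each of (a) and (b) implies (c). For the class of [1], put
$$\mathcal D=\partial_t+h_4\partial_y,\qquad \theta=\partial_yh_4+\tfrac12\mathcal D\ln|h_1/h_5|.$$
Then (c) becomes
$$\begin{gathered}
\partial_yh_1=0,\qquad h_7=\tfrac12\partial_yh_5+2h_5\partial_y\ln|h_2|,\qquad (h_5\partial_y^2+h_7\partial_y)h_2^{-1}=0,\\
h_6=\mathcal D\ln|h_2/h_1|+\tfrac12\theta,\qquad
2h_5\partial_y^2h_3+\partial_yh_5\,\partial_yh_3=\mathcal D\theta+\theta^2-\theta\,\partial_t\ln|h_1|.
\end{gathered} \tag{1.6}$$

The paper is organized as follows. Sec. 2 gives a normal form and the Lax pair, and Sec. 3 constructs the conservation laws. Sec. 4 reduces the existence of a higher conservation law to two polynomial equations, from which Sec. 5 derives (c). The nonlocal calculus and the properties of three-wave resonances are collected in Appendices A and B.

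## 2. Normal form and associated Lax pair

In this section $h_1,h_2,h_5$ are independent of $x$. The transformation below is of the kind used in [7, 9].

**Theorem 2.1.** *Let $\sigma=\operatorname{sgn}(h_1h_5)$ and*
$$X=\chi x+\varphi(y,t),\quad Y=Y(y,t),\quad T=t,\quad u=gv, \tag{2.1}$$
*where $\chi=-(4h_1)^{-1/3}$, $g=-3/(h_2\chi)$ and $Y_y^2=-3\sigma\chi/(4h_5)$. Then Eq. (1.1) becomes*
$$\Delta[v]=3(wv)_{2X}+c_1v_{XY}+c_2v_Y+c_3v_X+c_4v, \tag{2.2}$$
*with*
$$\begin{aligned}
w&=-\tfrac13\left(X_t+h_3\chi+h_4X_y+h_5X_y^2/\chi\right),\\
c_1&=-\mathcal DY-2h_5Y_yX_y/\chi,\\
c_2&=-(h_7Y_y+h_5Y_{2y}+2h_5Y_yg_y/g)/\chi,\\
c_3&=\mathcal D\ln|h_2|-h_6-(h_7X_y+h_5X_{2y}+2h_5X_yg_y/g)/\chi-6w_X,\\
c_4&=-(h_8g+h_7g_y+h_5g_{2y})/(g\chi)-3w_{2X}.
\end{aligned} \tag{2.3}$$
*If $c_1=\dots=c_4=\Delta[w]=0$, then (2.2) is the KP equation for $U=v+w$.*

**Proof.** Substitute $\partial_x=\chi\partial_X$, $\partial_y=Y_y\partial_Y+X_y\partial_X$ and $\partial_t=\partial_T+Y_t\partial_Y+X_t\partial_X$, and divide by $g\chi$. The last assertion follows from $\Delta[v+w]=\Delta[v]+\Delta[w]-3(wv)_{2X}$. $\Box$

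We always choose $\varphi$, by a quadrature, so that $c_1=0$ on a plane $x=x_0$. The derivative
$$\partial_xc_1=-Y_y\left(\partial_xh_4-\tfrac23h_5\partial_y\ln|h_1|\right) \tag{2.4}$$
does not depend on this choice.

Under (c), Eq. (1.1) inherits the Lax pair of KP. For $\sigma=1$ it is $\psi_Y=L_2\psi$, $\psi_T=L_3\psi$, where
$$L_2=\partial_X^2+2U,\qquad L_3=\partial_X^3+3U\partial_X+\tfrac32(U_X+V). \tag{2.5}$$
Its compatibility conditions are $V_X=U_Y$ and $U_T=\frac14U_{3X}+3UU_X+\frac34V_Y$. The bilinear form, the Bäcklund transformation, and the soliton and theta function solutions of KP carry over through $u=g(U-w)$.

**Corollary 2.2.** *If $h_i=h_i(y,t)$ and $h_8=0$, then (c) is equivalent to (1.6).*

**Proof.** By (2.4), $c_1=0$ means $\partial_yh_1=0$. Then $\chi=\chi(t)$ and $w$ is affine in $X$, so $c_2=0$ and $c_4=0$ are the second and third conditions of (1.6).

Put $\kappa=-\frac34\sigma$, $\zeta=\chi_t/\chi=-\frac13\partial_t\ln|h_1|$ and $\Lambda=\mathcal DY$. In the variables $(Y,T)$ we have
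$$\mathcal D=\partial_T+\Lambda\partial_Y,\quad \varphi_Y=-\frac{\Lambda}{2\kappa},\quad \Lambda_Y=\theta+2\zeta,\quad -3w=\zeta(X-\varphi)+\varphi_T+\chi h_3-\frac{\Lambda^2}{4\kappa}.$$
Using $c_2=0$, we find
$$c_3=\mathcal D\ln|h_2|-h_6+\tfrac12\theta+3\zeta,\qquad -3\Delta[w]=\kappa\chi\,\partial_Y^2h_3-\tfrac12(\mathcal D\theta+\theta^2+3\zeta\theta).$$
Since $\kappa\chi\partial_Y^2=h_5\partial_y^2+\frac12(\partial_yh_5)\partial_y$, these give the last two conditions. $\Box$

The following equations satisfy (c) but are not covered by (1.5).

(i). For the cylindrical equation (1.3), $\theta=1/t$ and (1.6) holds.

(ii). The choice $h_1=1$, $h_2=6y$, $h_5=3$, $h_7=6/y$, with the other $h_i$ zero, satisfies (1.6).

(iii). For Eq. (1.4) with $y>0$, take $\varphi=0$ and $Y=3\cdot4^{-2/3}y^{1/3}$. All $c_i$ vanish, and $w=-X^2/(4Y^2)$ solves (1.2).

## 3. Infinite conservation laws

From now on we write $x,y,t,u$ for the normalized variables and use the notation of the appendices. We take $\sigma=1$. The case $\sigma=-1$ reduces to it by $y\mapsto iy$ in analytic functions and Taylor series. The real and imaginary parts of a complex conservation law or symmetry are again of the same kind.

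The next theorem adapts Sato's dressing construction [17] and the Orlov–Schulman symmetries [18] to our nonlocal class. It is needed for both directions of Theorem 1.1.

**Theorem 3.1.** *Let $\Delta[w]=0$, where $w$ is analytic near the origin or is a formal power series. For all $m,j\ge0$, the equation*
$$u_t=\ell^wu+3uu_x,\qquad \ell^w=\tfrac14D_x^3+\tfrac34D_x^{-1}D_y^2+3D_x\circ w, \tag{3.1}$$
*has a conservation law with multiplier $G_{m,j}$ such that $\Gamma_{m,j}=D_xG_{m,j}$ is a symmetry.*

*The terms of positive $u$-degree in $\Gamma_{m,j}$ have height at most $j-m$. Those of height $j-m$ have $r$-degree at most $m$, and the linear one of $r$-degree $m$ has the symbol*
$$M_\lambda^m\lambda^j-M_\mu^m\mu^j,\qquad M_\lambda=x+2\lambda y+3\lambda^2t. \tag{3.2}$$
*In particular, $\Gamma_{0,n}$ has order $n$ for $n\ge1$.*

**Proof.** In (2.5) take $U=w+u$ and $V=V_0+D_x^{-1}u_y$, where $(w,V_0)$ satisfies the compatibility conditions. Such a $V_0$ exists because $\Delta[w]=0$. We first construct $W=\sum_{i\ge0}\omega_i\partial_x^{-i}$, with $\omega_0=1$, such that
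$$W_y=L_2W-W\partial_x^2,\qquad Z\equiv W_t-L_3W+W\partial_x^3=0.$$
The first equation is the recursion
$$D_x\omega_{i+1}=\tfrac12(D_y-D_x^2)\omega_i-U\omega_i. \tag{3.3}$$
It determines $\omega_{i+1}$ up to a function of $(y,t)$.

By (3.3), $Z$ contains no positive powers of $\partial_x$. Its coefficient of $\partial_x^{-i}$ is $-\frac32D_y\omega_{i+1}$ plus an expression in $\omega_i,U,V$. We can therefore choose the free functions successively so that the $u$-independent part of $Z$ vanishes at $x=0$. Compatibility gives $Z_y=L_2Z-Z\partial_x^2$, so $D_x$ annihilates the leading coefficient of $Z$. Since $D_x$ is injective in positive $u$-degree, this coefficient is zero. Hence $Z=0$.

Let $P=(x+2y\partial_x+3t\partial_x^2)^m\partial_x^j$ and $R=WPW^{-1}$. Then $R_y=[L_2,R]$ and $R_t=[L_3,R]$. The coefficients $G,R_2,R_3$ of $\partial_x^{-1},\partial_x^{-2},\partial_x^{-3}$ in $R$ satisfy
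$$G_y=G_{2x}+2R_{2,x},\qquad R_{2,y}=R_{2,2x}+2R_{3,x}+2GU_x,$$
$$G_t=G_{3x}+3R_{2,2x}+3R_{3,x}+3(UG)_x.$$
Eliminating $R_2$ and $R_3$ gives
$$G_{xt}=\tfrac14G_{4x}+3(UG_x)_x+\tfrac34G_{2y}.$$
Thus $G$ solves (A.2), and $D_xG$ is a symmetry.

For variations $v_1,v_2$ of $u$, put $A_i=W'[v_i]W^{-1}$ and $L=\partial_y-L_2$. Then $R'[v_i]=[A_i,R]$, $[L,A_i]=2v_i$ and $[L,R]=0$. The residue of a commutator is a total derivative, so modulo divergences
$$2v_2G'[v_1]=\operatorname{res}([L,A_2][A_1,R])\equiv-\operatorname{res}(A_2[[L,A_1],R])\equiv\operatorname{res}([L,A_1][A_2,R])=2v_1G'[v_2].$$
The fluxes are densities, because $v_1$ and $v_2$ occur in different factors. Hence $G'$ is self-adjoint, and $G_{m,j}=G$ is a multiplier.

By (3.3), the part of $\omega_i$ of greatest height is obtained by setting $w$ and all free functions to zero. It has constant coefficients. For $u=e^{\xi x+\eta y}$, the linear part of the resulting $W$ is $-\xi^{-1}u(\partial_x-\mu)^{-1}$. In $r$-degree $m$, its commutator with $P$ has the symbol
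$$\frac u\xi\,\frac{P(z+\xi)-P(z)}{z-\mu},\qquad P(z)=M_z^mz^j.$$
The coefficient of $z^{-1}$ at infinity is $u(P(\lambda)-P(\mu))/\xi$, which proves (3.2). $\Box$

## 4. Determining equations for a higher conservation law

In this section we compare a higher conservation law or symmetry with those of Theorem 3.1, using Taylor series at the origin.

Consider $u_t=\ell u+3quu_x$, where $\ell$ is linear and $q=q(r)$. Let $\Gamma$ be the part of positive $u$-degree of a symmetry (case $\varepsilon=0$), or of $D_xG$ for a multiplier $G$ (case $\varepsilon=1$). By (A.1) and (A.2),
$$D_t\Gamma=\ell^\sharp\Gamma+3qD_x(u\Gamma)+3\varepsilon\left[q_xu\Gamma+D_x(q_xuD_x^{-1}\Gamma)\right]+z_1u_x+z_0u. \tag{4.1}$$
Here $\ell^\sharp=\ell$ if $\varepsilon=0$, and $\ell^\sharp=-D_x\ell^*D_x^{-1}$ if $\varepsilon=1$. The functions $z_i(r)$ come from the discarded $u$-independent part, and their terms have height at most 1.

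We say that the equation has *depth $d$ and data $(f,f^\sharp,\rho)$* if, for some formal solution $w$ of KP,
$$\ell=\ell^w+f+\cdots,\qquad \ell^\sharp=\ell^w+f^\sharp+\cdots,\qquad q=1+\rho+\cdots.$$
Here $\rho$ is a linear form in $r$. The linear symbols $f,f^\sharp$ and the term $\rho uu_x$ have height $3-d$, and the dots contribute terms of lower height.

For a linear symbol $s$ and a quadratic symbol $b$, define
$$\begin{aligned}
\mathbf Ls&=\partial_ts-\big(H(k+\partial)-H(k)\big)s,\\
\mathbf B(s,b)&=\partial_tb+\big(H(k_1)+H(k_2)-H(k+\partial)\big)b-3\xi\,\delta s-3\partial_x\big(s(k_1)+s(k_2)\big).
\end{aligned} \tag{4.2}$$
Here $\partial=(\partial_x,\partial_y)$, and $k=(\xi,\eta)=k_1+k_2$ in quadratic formulas. For KP itself, with $z_0=z_1=0$, the linear and quadratic parts of (4.1) are $\mathbf Ls=0$ and $\mathbf B(s,b)=0$.

A subscript $m$ on $s$, $b$ or $f$ denotes the part of $r$-degree $m$. If $s$ and $b$ have $r$-degree at most $m$, the top parts of (4.2) are $\mathcal Ts_m$, of degree $m-1$, and $b_m\delta H-3\xi\,\delta s_m$, of degree $m$.

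**Theorem 4.1.** *Let $\Gamma$ have order $n\ge4$, with leading symbol $S$ nonzero at the origin, and let the depth satisfy $1\le d\le6$. Suppose that $f$ has $r$-degree at most $m$, that $f^\sharp-f$ has $r$-degree less than $m$, and that $m=2$ if $d=6$.*

*After multiplication of $\Gamma$ by a constant, $S=F(\lambda)-F(\mu)$ at the origin, with $F=\lambda^n$. Put $B=3\xi\,\delta S/\delta H$. There are symbols $s,b$ of $r$-degree at most $m$ such that*
$$\mathbf Ls=f^\sharp S-S(k+\partial)f+z\xi, \tag{4.3}$$
$$\mathbf B(s,b)=f^\sharp(k)B-B(k_1+\partial,k_2)f(k_1)-B(k_1,k_2+\partial)f(k_2)-3\xi\Theta_\rho. \tag{4.4}$$
*The constant $z$ vanishes if $d<6$. The function $\Theta_\rho$ is independent of $r$, and on the resonance manifold $\mathcal R$*
$$\Theta_\rho=\rho_xQ_0+\tfrac12\rho_yQ_1+\tfrac13\rho_tQ_2-\varepsilon\rho_x\sum_{i<j}F[\lambda_i,\lambda_j]. \tag{4.5}$$
*In particular, on $\mathcal R$,*
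$$\delta s_m=\tfrac13Q_2\,\delta f_m\quad(m\ge1),\qquad\qquad \delta s=\tfrac13Q_2\,\delta f+\Theta_\rho\quad(m=0). \tag{4.6}$$

**Proof.** Only the linear and quadratic parts of $\Gamma$ are used. Their components of a fixed height are polynomial in $r$.

We begin with a reduction step. Suppose that the highest component $(s,b)$ has $r$-degree $l$, and that
$$\mathcal Ts_l=0,\qquad b_l\,\delta H=3\xi\,\delta s_l. \tag{4.7}$$
Since $b_l$ is regular on $\mathcal R$, we have $\delta s_l=0$ there. By Lemma B.1(c) and homogeneity, $s_l$ is a multiple of a symbol (3.2). Subtracting that multiple of $\Gamma_{l,j}$ removes $s_l$, and then also $b_l$ by (4.7).

The highest component of $\Gamma$ solves $\mathbf Ls=\mathbf B(s,b)=0$, so it satisfies (4.7). In particular $s_l\ne0$. This component therefore has height $n$ and $r$-degree 0, and after normalization it equals $(S,B)$.

Now write (4.1) as the corresponding equation for (3.1) plus a source. The source has height at most $n+3-d$. This bound includes the $z_i$ terms, since $n+3-d\ge1$, with equality only if $n=4$ and $d=6$. Subtracting a multiple of some $\Gamma_{l,j}$ changes only the $z_i$. Hence, as long as the highest remaining component has height above $n-d$, it satisfies (4.7). Finitely many reduction steps remove all such components.

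The component $(s,\tilde b)$ of height $n-d$ then solves the equations whose source is the perturbation applied to $(S,B)$. The linear equation is (4.3). The quadratic equation is (4.4) for $\tilde b$, with $-3\xi\Theta_\rho$ replaced by
$$3\xi\big(\rho\,\delta S-\rho_xS_\xi(k)-\rho_yS_\eta(k)\big)+3\varepsilon\rho_x\sum_{i=1,2}\Big(1+\frac{\xi}{\xi_i}\Big)S(k_i).$$
Put $b=\tilde b-\rho B$. Since $\mathbf B(0,\rho B)=3\xi\rho\,\delta S+B\,\mathcal T\rho$, with $\mathcal T$ taken at $k$, we obtain (4.4) with
$$\Theta_\rho=\frac{B\,\mathcal T\rho}{3\xi}+\rho_xS_\xi(k)+\rho_yS_\eta(k)-\varepsilon\rho_x\sum_{i=1,2}\Big(\frac1\xi+\frac1{\xi_i}\Big)S(k_i).$$
Formula (4.5) follows from (B.1), (B.3) and Lemma B.2.

The right-hand sides of (4.3) and (4.4) have $r$-degrees at most $m-1$ and $m$. Thus (4.7) holds whenever the $r$-degree $l$ of $(s,b)$ exceeds $m$, and further reduction steps lower it to $m$. Restricting the part of degree $m$ of (4.4) to $\mathcal R$ gives (4.6). $\Box$

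## 5. Necessity of the integrability conditions

Assume (a) or (b), with order $n\ge4$. The leading symbol is nonzero on some open set, and we place the origin at an arbitrary point of that set. An analytic function of the coefficients that is shown to vanish at this point therefore vanishes identically.

### 5.1. The leading coefficients

**Theorem 5.1.** *Under (a) or (b), the coefficients $h_1,h_2,h_5$ are independent of $x$.*

**Proof.** Apply the linear transformation obtained from (2.1) by freezing the coefficients at the origin. Up to terms of height at most 1, the equation becomes
$$u_t=\tfrac14(1+\alpha_1x)u_{3x}+3(1+\alpha_2x)uu_x+\tfrac34D_x^{-1}\big((1+\alpha_5x)u_{2y}\big),$$
where $\alpha_i$ is $\partial_xh_i(0)$ times a nonzero constant.

Take $x-\frac12\alpha x^2$ as the new variable $x$, with $\alpha=\frac14(\alpha_1-\alpha_5)$. The equation then has depth 1 and data
$$f=\gamma(xH-\tfrac34p^2)+\nu\xi^2,\qquad f^\sharp=f+\varepsilon\left[\gamma(\xi^2+\tfrac32p^2)-2\nu\xi^2\right],\qquad \rho=\beta x,$$
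where $\gamma=\frac14(\alpha_1+3\alpha_5)$, $\nu=-\frac34\alpha$ and $\beta=\alpha_2-\alpha$. We must prove that $\gamma=\nu=\beta=0$.

Apply Theorem 4.1 with $m=1$. Since $\delta H=0$ on $\mathcal R$, (4.6) gives $\delta s_1=0$ there. Eq. (4.3) reads
$$\mathcal Ts_1=(f^\sharp-f)S+n\gamma(\lambda^2+\lambda\mu+\mu^2)(\lambda^{n-1}\mu-\lambda\mu^{n-1}). \tag{5.1}$$
By Lemma B.1(a), no monomial on the right is divisible by $\lambda^2\mu^2$. The monomials $\lambda^n\mu^2$ and $\lambda^{n-1}\mu^3$ give
$$n\gamma+\varepsilon(\tfrac52\gamma-2\nu)=0,\qquad\text{and}\qquad \gamma=0\ \text{ if } n\ge5. \tag{5.2}$$

*Case 1: $\gamma=0$.* Then $\varepsilon\nu=0$ and $f^\sharp=f=\nu\xi^2$, so we may take $m=0$. On $\mathcal R$,
$$\delta s=\tfrac13\nu Q_2\,\delta(\xi^2)+\beta Q_0-\varepsilon\beta\sum_{i<j}F[\lambda_i,\lambda_j].$$
By (B.4) and test (T2), the expression
$$\tfrac23\nu\mu^2Q_2(\lambda,\mu,0)-2\varepsilon\beta\big(F[\lambda,\mu]+F[\lambda,0]+F[\mu,0]\big)$$
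is independent of $\lambda$. If $\varepsilon=1$, then $\nu=0$, and this forces $\beta=0$. If $\varepsilon=0$, it forces $\nu=0$, and test (T1) applied to $\beta Q_0$ gives $\beta=0$.

*Case 2: $\gamma\ne0$.* By (5.2), $\varepsilon=1$, $n=4$ and $\nu=\frac{13}4\gamma$. Eqs. (4.3) and (4.4) are linear in $(s,b,\gamma,\nu,\beta)$, so we may set $\gamma=1$. Then $f=xH+f_0$ and $f^\sharp=xH+f_0^\sharp$, where
$$f_0=\tfrac52(\lambda^2+\mu^2)-8\lambda\mu,\qquad f_0^\sharp=-\tfrac32(\lambda^2+\mu^2)+6\lambda\mu.$$
Eq. (5.1) becomes $\mathcal Ts_1=18\lambda\mu(\lambda^4-\mu^4)-4(\lambda^6-\mu^6)$. By Lemma B.1(c), after subtracting a multiple of $\Gamma_{1,4}$ we have
$$s_1=6x(\lambda^4-\mu^4)-4t(\lambda^6-\mu^6).$$
The part of degree 1 of (4.4) is $b_1\delta H-3\xi\,\delta s_1=-xB\,\delta H$. By Lemma B.2, on $\mathcal R$ we have
$$B=4\xi C_1,\qquad b_1=\xi(20xC_1-24tC_3).$$

We also need $B$ off $\mathcal R$. Expanding $S=\frac12(\xi^3p+\xi p^3)$ and $H=\frac14(\xi^3+3\xi p^2)$ gives $\delta S=\frac23(p_1+p_2+\eta/\xi)\,\delta H$, where $p_i=\eta_i/\xi_i$. Hence $B=2\xi(p_1+p_2)+2\eta$.

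On $\mathcal R$, the part of degree 0 of (4.4) is
$$\mathcal Tb_1-3\xi\,\delta s_0-18S(k)=\big(f_0^\sharp(k)-f_0(k_1)-f_0(k_2)\big)B-\sum_{i=1,2}H(k_i)\partial_{\xi_i}B-3\xi\Theta_\rho.$$
With $N_{ij}=\lambda_i^2+\lambda_i\lambda_j+\lambda_j^2$, $p_1=\lambda_1+\lambda_2$ and $p_2=\lambda_2+\lambda_3$, this says
$$\begin{aligned}
3\,\delta s_0={}&60\lambda_1\lambda_3C_1-24C_3-18F[\lambda_1,\lambda_3]+2\big[(p_1+p_2)N_{13}-p_1N_{12}-p_2N_{23}\big]\\
&+4C_1\big[f_0(\lambda_1,\lambda_2)+f_0(\lambda_2,\lambda_3)-f_0^\sharp(\lambda_1,\lambda_3)\big]+3\beta\Big[4\lambda_1\lambda_2\lambda_3-\sum_{i<j}F[\lambda_i,\lambda_j]\Big].
\end{aligned}$$
The right-hand side is a homogeneous cubic. By (T2) with $\mu=0$, its coefficient of $\lambda_1^3$ vanishes. By (T1), so does its coefficient of $\lambda_1\lambda_2\lambda_3$. Term by term, these two conditions are
$$0-24-18+0+16-6\beta=0,\qquad 60-24+0+4-88+12\beta=0.$$
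They require $\beta=-13/3$ and $\beta=4$. Hence Case 2 cannot occur. $\Box$

### 5.2. The remaining coefficients

**Theorem 5.2.** *Under (a) or (b), $c_1=c_2=c_3=c_4=\Delta[w]=0$.*

**Proof.** By Theorem 5.1 we may use the normal form (2.2). Solving KP recursively for the Taylor coefficients in $y$ gives a formal solution $w^0$ with $w^0=w$ and $w^0_y=w_y$ at $y=0$. Then
$$w-w^0=y^2(c_5+O(r)),\qquad c_5=-\tfrac23\Delta[w](0),$$
and
$$\ell=\ell^{w^0}+D_x^{-1}(c_1D_xD_y+c_2D_y+c_3D_x+c_4)+3D_x\circ(w-w^0).$$
The last term has height at most $-3$. We treat the five functions in turn, each step using the preceding ones.

(i). Choose $x_0$ so that $c_1(0)=0$, and put $\gamma=\partial_xc_1(0)$. The depth is 2, with $\rho=0$, $f=\gamma x\eta+\gamma'p$ and $f^\sharp=\gamma x\eta+\gamma''p$ for some constants $\gamma',\gamma''$. Taking $m=1$, we get $\delta s_1=0$ on $\mathcal R$ and
$$\mathcal Ts_1=(\lambda+\mu)\left[(\gamma''-\gamma')(\lambda^n-\mu^n)+n\gamma(\lambda^{n-1}\mu-\lambda\mu^{n-1})\right].$$
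The coefficient of $\lambda^{n-1}\mu^2$ is $n\gamma$, so Lemma B.1(a) gives $\gamma=0$. Thus (2.4) vanishes identically, and $c_1\equiv0$ for every choice of $x_0$.

(ii). Replace $u$ by $e^\rho u$ with $\rho=-\frac23c_2(0)y$. This cancels the term $c_2(0)D_x^{-1}D_y$ and makes $q=e^\rho$. The depth is 2, with data $(0,0,\rho)$, so $\delta s=\frac12\rho_yQ_1$. By (B.4) and (T2), $\rho_y=0$. Hence $c_2\equiv0$.

(iii). The same substitution with $\rho=c_3(0)t$ gives depth 3 and data $(0,0,\rho)$. Now $\delta s=\frac13\rho_tQ_2$, and (T2) gives $\rho_t=0$. Hence $c_3\equiv0$.

(iv). The depth is now 4, with $f=f^\sharp=c_4(0)/\xi$ and $\rho=0$. Thus
$$\delta s=\tfrac13c_4(0)\,Q_2\left(\frac1{\lambda_1-\lambda_2}+\frac1{\lambda_2-\lambda_3}-\frac1{\lambda_1-\lambda_3}\right).$$
After applying $\partial_{\lambda_1}\partial_{\lambda_2}\partial_{\lambda_3}$, the third-order pole on $\lambda_1=\lambda_2$ has the coefficient $-\frac23c_4(0)\partial_{\lambda_3}Q_2$. By (B.4), $\partial_{\lambda_3}Q_2$ is not identically zero there. Test (T1) gives $c_4\equiv0$.

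(v). Finally the depth is 6, with $f=f^\sharp=3c_5y^2\xi$ and $\rho=0$. Taking $m=2$, we get $\delta s_2=0$ on $\mathcal R$ and
$$\mathcal Ts_2=-6c_5y\,\xi S_\eta=-3c_5y\big(F'(\lambda)-F'(\mu)\big).$$
By Lemma B.1(b), $c_5F'=nc_5\lambda^{n-1}$ has degree at most 2. Since $n\ge4$, we have $c_5=0$. Hence $\Delta[w]\equiv0$. $\Box$

### 5.3. Proof of Theorem 1.1

Theorems 5.1 and 5.2 show that (a) and (b) each imply (c). Theorem 2.1 gives (c)$\Rightarrow$(d). In (d), the function $w$ solves KP because $u=0$ solves (1.1), so Theorem 3.1 gives (e). Clearly (e) implies (a) and (b).

For optimality, consider
$$(u_t+u_{3x}+6uu_x)_x+y^2u_{2x}+3u_{2y}=0. \tag{5.3}$$
It violates the last condition of (1.6). However, it has the symmetry $u_t$ and the conserved Hamiltonian density
$$\tfrac12u_x^2-u^3-\tfrac12y^2u^2-\tfrac32(D_x^{-1}u_y)^2,$$
both of order 3. $\Box$

**Corollary 5.3.** *An equation of the class of [1] that satisfies (1.5), with $h_1h_2h_5\ne0$, has a conservation law or symmetry of order above 3 if and only if $\partial_y^2h_3=0$.*

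**Proof.** The constraints (1.5) give $\partial_yh_4=\theta=0$ and the first four conditions of (1.6). The fifth reduces to $\partial_y^2h_3=0$. $\Box$

Thus Eq. (5.3) satisfies (1.5) without having any higher conservation law, while Eq. (1.3) violates (1.5) and has conservation laws of all orders.

## 6. Conclusions and discussions

Every equation (1.1) falls into one of two classes. Either it is the KP equation in other variables, or all its conservation laws and symmetries, local or not, have order at most three. In the second case no Lax pair or Bäcklund transformation can generate a hierarchy in the class of Appendix A.

The necessity proof uses only the linear and quadratic parts of (4.1). It therefore applies even to densities that are conserved only up to terms of degree four in $u$.

We have not treated the degenerate case $h_5\equiv0$, or nonlocal variables outside the class of Appendix A.

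## Appendix A: Nonlocal functions and their symbols

Let $r=(x,y,t)$ and $k_j=(\xi_j,\eta_j)$. An expression homogeneous of degree $i\ge1$ in $u$ is recorded by its *symbol*. This is the coefficient of $\prod_{j=1}^ia_je^{\xi_jx+\eta_jy}$ after the substitution $u=\sum_{j=1}^ia_je^{\xi_jx+\eta_jy}$. Give $\xi_j$ weight 1 and $\eta_j$ weight 2.

The algebra $\mathcal A$ consists of formal sums $G=\sum_{i\ge0}G^{(i)}$, where $G^{(0)}$ is a smooth function of $r$ and $G^{(i)}$ has $u$-degree $i$. The symbol of $G^{(i)}$ is a formal series of homogeneous components of decreasing weight. Each component is a polynomial in the $k_j$, with smooth coefficients in $r$, divided by a product of partial sums of the $\xi_j$.

With $\xi=\sum\xi_j$ and $\eta=\sum\eta_j$, the operations on symbols are
$$D_x=\xi+\partial_x,\qquad D_y=\eta+\partial_y,\qquad D_x^{-1}=\sum_{l\ge0}\xi^{-l-1}(-\partial_x)^l.$$
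Substituting an expression into an argument replaces its wave vector $k$ by $k+\partial$, which acts on the inserted symbol by Taylor's formula.

The usual rules of calculus hold. Indeed, each component of an identity involves finitely many derivatives of the coefficients, so it suffices to check it for polynomial coefficients. In that case the series terminate and describe the actual operations on polynomial multiples of exponentials.

Eq. (1.1) is read as $u_t=K$ with $K\in\mathcal A$, and this defines $D_t$. A prime denotes the Fréchet derivative. A *symmetry* is an element $G\in\mathcal A$ with
$$D_tG=K'[G]\quad\text{in positive $u$-degree}. \tag{A.1}$$

A *density* is an element whose symbols have no pole on $\xi=0$. Any product of two elements of positive $u$-degree is a density. A *conservation law* is an identity
$$D_t\mathscr I+D_x\mathscr J+D_y\mathscr G=0$$
in which $\mathscr I$ is a density and $\mathscr J,\mathscr G$ are densities in $u$-degree at least 2. Some such restriction is unavoidable, since every element of positive $u$-degree is an $x$-derivative in $\mathcal A$. The expressions produced by the recursion of [1] are densities up to total $y$-derivatives.

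Densities can be integrated by parts. The Euler derivative $G$ of $\mathscr I$ is defined by $\mathscr I'[v]\equiv vG$ modulo divergences of densities. It is computed by replacing the wave vector of $v$ by $-\sum k_j-\partial$, where the sum runs over the other arguments and $\partial$ acts on the whole symbol. This operation annihilates divergences. Hence the *multiplier* $G$ of a conservation law satisfies
$$D_tG+K'^*G=0\quad\text{in positive $u$-degree}. \tag{A.2}$$
Conversely, a solution of (A.2) with self-adjoint $G'$ is the multiplier of the conserved density $\sum_i uG^{(i)}/(i+1)$, by the usual homotopy formula.

The *order* of a symmetry $G$ is the greatest weight in the symbol of $G^{(1)}$. The order of a conservation law with multiplier $G$ is the greatest weight in the symbol of $D_xG^{(1)}$. The component of that weight is the *leading symbol*.

Changes of variables $X(x,y,t)$, $Y(y,t)$, $u\mapsto gu$ preserve $\mathcal A$. They multiply symmetries and multipliers by nonvanishing functions, and they rescale $\xi$ and $\eta$ in leading symbols. They therefore preserve the order.

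After Taylor expansion, a term of $u$-degree $i$ and weight $l$ with coefficient $x^{a_1}y^{a_2}t^{a_3}$ has
$$r\text{-degree }\ a_1+a_2+a_3,\qquad \text{height }\ l+2(i-1)-a_1-2a_2-3a_3.$$
The right-hand side of (3.1) with $w=0$ has height 3.

## Appendix B: Three-wave resonances

Following [12], write $k=(\xi,\eta)=k(\lambda,\mu)=(\lambda-\mu,\lambda^2-\mu^2)$, and put $p=\eta/\xi=\lambda+\mu$. The dispersion law of KP is
$$H=\tfrac14\xi^3+\tfrac34\eta^2/\xi=\lambda^3-\mu^3.$$
For $S=F(\lambda)-F(\mu)$, and for the transport operator $\mathcal T=\partial_t-H_\xi\partial_x-H_\eta\partial_y$, we have
$$S_\xi=\frac{\lambda F'(\mu)-\mu F'(\lambda)}{\lambda-\mu},\quad S_\eta=\frac{F'(\lambda)-F'(\mu)}{2(\lambda-\mu)},\quad \mathcal T=\partial_t+3\lambda\mu\,\partial_x-\tfrac32(\lambda+\mu)\partial_y. \tag{B.1}$$

Put $\delta s=s(k_1)+s(k_2)-s(k_1+k_2)$. The resonance manifold $\mathcal R$ is given by $k_1=k(\lambda_1,\lambda_2)$ and $k_2=k(\lambda_2,\lambda_3)$, with distinct $\lambda_i$. All quadratic symbols are regular on $\mathcal R$. There we have $\delta H=0$ and
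$$\delta s=s(\lambda_1,\lambda_2)+s(\lambda_2,\lambda_3)-s(\lambda_1,\lambda_3). \tag{B.2}$$
Consequently every function $\Theta=\delta s$ on $\mathcal R$ passes two tests:

**(T1)** $\partial_{\lambda_1}\partial_{\lambda_2}\partial_{\lambda_3}\Theta=0$.

**(T2)** $\Theta(\lambda,\mu,0)+\Theta(\lambda,0,\mu)=s(\mu,0)+s(0,\mu)$ is independent of $\lambda$.

Square brackets denote divided differences. Let $Q_0+Q_1\lambda+Q_2\lambda^2$ interpolate $F'$ at $\lambda_1,\lambda_2,\lambda_3$. The $Q_i$ are symmetric in the nodes, and Newton's formula gives
$$Q_2=F'[\lambda_1,\lambda_2,\lambda_3],\quad Q_1=2S_\eta(\lambda_1,\lambda_3)-(\lambda_1+\lambda_3)Q_2,\quad Q_0=S_\xi(\lambda_1,\lambda_3)+\lambda_1\lambda_3Q_2. \tag{B.3}$$
Let $C_j$ be the complete symmetric polynomial of degree $j$ in the nodes. For $F=\lambda^n$ with $n\ge4$, the remainder formula for interpolation gives
$$Q_2=nC_{n-3},\qquad Q_0=n\lambda_1\lambda_2\lambda_3C_{n-4},\qquad Q_1(\lambda,\mu,0)=-n\lambda\mu\,C_{n-4}(\lambda,\mu,0). \tag{B.4}$$

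**Lemma B.1.** *Let $s$ be a polynomial in $r,\lambda,\mu,(\lambda-\mu)^{-1}$ with $\delta s=0$ on $\mathcal R$.*

*(a) $\mathcal Ts$ is a polynomial with no monomial divisible by $\lambda^2\mu^2$.*

*(b) If $\mathcal Ts=\Phi(\lambda)-\Phi(\mu)$, with $\Phi$ polynomial in $\lambda$ and $r$, then $\Phi_y-2\lambda\Phi_x$ has degree at most 2 in $\lambda$.*

*(c) If $\mathcal Ts=0$, then $s$ is a linear combination of the symbols (3.2).*

**Proof.** By (B.2), $s(\lambda_1,\lambda_2)=s(\lambda_1,\lambda_3)-s(\lambda_2,\lambda_3)$, which has no pole on $\lambda_1=\lambda_2$. Thus $s=\Psi(\lambda)-\Psi(\mu)$ with the polynomial $\Psi(\lambda)=s(\lambda,0)$. Put $A=\Psi_y-2\lambda\Psi_x$ and $E=\Psi_t-3\lambda^2\Psi_x$. Then
$$\mathcal Ts=E(\lambda)-E(\mu)-\tfrac32(\lambda+\mu)\big(A(\lambda)-A(\mu)\big),$$
which proves (a).

In case (b), applying $\partial_\lambda\partial_\mu$ shows that $A=a_0+a_1\lambda$. It follows that $E=\Phi+a_2+\frac32a_1\lambda^2$, where $a_i=a_i(r)$. The identity $A_t-3\lambda^2A_x=E_y-2\lambda E_x$ becomes
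$$\Phi_y-2\lambda\Phi_x=(a_{0,t}-a_{2,y})+(a_{1,t}+2a_{2,x})\lambda-3(a_{0,x}+\tfrac12a_{1,y})\lambda^2.$$
This proves (b).

If $\Phi=0$, the same identity says that $-\frac12a_1dx+a_0dy+a_2dt$ is closed. Subtracting a primitive of this form from $\Psi$ leaves $s$ unchanged and makes $A=E=0$. Then $\Psi$ is a polynomial in $\lambda$ and $M_\lambda$, which proves (c). $\Box$

**Lemma B.2.** *If $S=F(\lambda)-F(\mu)$, then $3\,\delta S/\delta H=F'[\lambda_1,\lambda_2,\lambda_3]$ on $\mathcal R$.*

**Proof.** Replace $k_2$ by $k(\lambda_2+\tau,\lambda_3)$. Then
$$\delta S=\tau\big[F'(\lambda_2)-aF'(\lambda_1)-a'F'(\lambda_3)\big]+O(\tau^2),$$
with $a,a'$ independent of $F$. The bracket vanishes for $F=\lambda$ and $F=\lambda^2$, because $\delta\xi=\delta\eta=0$. It therefore equals $(\lambda_2-\lambda_1)(\lambda_2-\lambda_3)F'[\lambda_1,\lambda_2,\lambda_3]$. Divide by the same formula for $F=\lambda^3$ and let $\tau\to0$. $\Box$
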